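\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\kb}{\bar k}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
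\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.}\ }

\title[The refined anabelian theorem over finite fields]
{A short proof of the refined anabelian theorem for hyperbolic curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sa\"{\i}di and Tamagawa proved that every isomorphism between geometrically
pro-$\Sigma$ tame fundamental groups of hyperbolic curves over finite fields is
geometric, provided that the set of primes $\Sigma$ is large. We give a short
proof of their theorem, for proper and affine curves at once. Its inputs are
classical, the deepest being the Weil estimates and Tate's theorem on
homomorphisms of abelian varieties. The morphism between the curves is produced
by the box principle in a Mordell--Weil lattice.
\end{abstract}

\maketitle

\noindent
\S0. Introduction\\
\S1. Classical results and the local theory\\
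\S2. Large sets of primes and the Frobenius element\\
\S3. Rigidity of geometric fundamental groups\\
\S4. From isomorphisms of fundamental groups to isomorphisms of curves\\
\S5. On curves in abelian varieties over finite fields

\setcounter{section}{-1}
\section{Introduction}

Consider a hyperbolic curve $U$ over a finite field $k$ of characteristic $p$,
with smooth compactification $X$, and a set $\Sigma$ of prime numbers, with
complement $\Sigma'$. Let $\Delta_U$ be the maximal pro-$\Sigma$ quotient of the
tame fundamental group of $U_{\kb}$. The corresponding quotient $\Pi_U$ of the
tame fundamental group of $U$ is an extension
\[
1\longrightarrow\Delta_U\longrightarrow\Pi_U\longrightarrow G_k\longrightarrow1,
\]
called the geometrically pro-$\Sigma$ tame fundamental group. It is the Galois
group of a profinite \'etale covering $\tilde U\to U$. One says that $\Sigma$ is
\emph{$J_X$-large} if the representation
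\[
\rho_{\Sigma'}\colon G_k\longrightarrow\prod_{r\in\Sigma'}\GL(T_r(J_X))
\]
on the Tate modules of the Jacobian $J_X$ has nontrivial kernel. This is the
case, for instance, when $\Sigma'$ is finite.

Given a second curve $V$, we say that an isomorphism
$\alpha\colon\Pi_U\isom\Pi_V$ of profinite groups is \emph{uniquely geometric}
if there is exactly one commutative diagram of schemes
\[
\begin{CD}
\tilde U @>{\sim}>> \tilde V\\
@VVV @VVV\\
U @>{\sim}>> V
\end{CD}
\]
whose horizontal arrows are isomorphisms and which induces $\alpha$ on Galois
groups. When $\Sigma$ consists of all primes, every $\alpha$ has this property,
by [Tamagawa] for affine curves and [Mochizuki] for proper ones. The case
$\Sigma'=\{p\}$ was settled in [Sa\"{\i}di-Tamagawa1]. The following two
theorems extend these results. They are Theorems C and D (or 4.22 and 4.23) of
[Sa\"{\i}di-Tamagawa3].

\begin{introthm}[Sa\"{\i}di, Tamagawa; Proper Curves]\label{A}
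Suppose that $X$ and $Y$ are proper hyperbolic curves, each over some finite
field, that $\Sigma_X$ is $J_X$-large and that $\Sigma_Y$ is $J_Y$-large. Form
$\Pi_X$ with respect to $\Sigma_X$ and $\Pi_Y$ with respect to $\Sigma_Y$. Then
every isomorphism $\Pi_X\isom\Pi_Y$ of profinite groups is uniquely geometric.
\end{introthm}

\begin{introthm}[Sa\"{\i}di, Tamagawa; Arbitrary Hyperbolic Curves]\label{B}
Suppose that $U$ and $V$ are hyperbolic curves, each over some finite field, and
form $\Pi_U$, $\Pi_V$ with respect to sets of primes $\Sigma_U$, $\Sigma_V$. Let
$\alpha\colon\Pi_U\isom\Pi_V$ be an isomorphism of profinite groups. Suppose
that some open subgroup of $\Pi_U$ and its image under $\alpha$ define coverings
$U'\to U$ and $V'\to V$ whose smooth compactifications $X'$ and $Y'$ have genus
at least $2$, with $\Sigma_U$ being $J_{X'}$-large and $\Sigma_V$ being
$J_{Y'}$-large. Then $\alpha$ is uniquely geometric.
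\end{introthm}

To our knowledge, the original proof is the only one in this generality. It
reconstructs the function field. Mochizuki's theory of cuspidalization supplies
a multiplicative group of functions, together with the $\Sigma$-parts of their
values outside a possibly infinite exceptional set. Addition is then recovered
by the methods of [Sa\"{\i}di-Tamagawa2] and a partial form of the fundamental
theorem of projective geometry. All this has to be repeated on coverings, where
$\Sigma$ need no longer be large.

When no prime is missing there is a second approach, through Zilber's theorem
that a curve is determined by its set of points inside the abstract group
$J_X(\kb)$; see [Zilber], [Booher-Voloch], and, for affine curves,
[Castle-Dan-Cohen-Hasson] and [Yamaguchi]. It uses the whole group $J_X(\kb)$,
and it too reconstructs a field, this time by a deep theorem of model theory (the
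restricted trichotomy).

\begin{question}
Can the morphism $X\to Y$ be obtained directly, without reconstructing a field?
\end{question}

In this paper we answer this question, and prove Theorems \ref{A} and \ref{B},
by means of the following statement. Its point is that the degree of $w$ is
arbitrary.

\begin{introthm}[Morphisms with Many Rational Points on a Curve]\label{C}
Let $k$ be a field with $q$ elements and $k_n$ its extension of degree $n$. Let
$X$ be a proper, smooth, geometrically connected curve, $B$ an abelian variety,
and $C\subset B$ a closed geometrically integral curve, all over $k$. Assume that
$C+b\ne C$ for every nonzero $b\in B(\kb)$. Then there is a finite set
$E\subset C(\kb)$ with the following property. If $n\ge1$ and $w\colon X\to B$
is a $k$-morphism such that
\[
\Omega=\{x\in X(k_n)\mid w(x)\in C(\kb)\setminus E\}
\]
has at least $q^n/2$ elements, then some nonconstant $k$-morphism $X\to C$ agrees
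with $w$ on $\Omega$.
\end{introthm}

Here is the argument for Theorem \ref{A}. One first checks that $\alpha$ respects
the constant fields and the Frobenius elements of points. By Tate's theorem, the
isomorphism that $\alpha$ induces between the $\Sigma$-parts of $J_X(k_n)$ and
$J_Y(k_n)$ comes from a homomorphism $u\colon J_X\to J_Y$, which depends on $n$.
This $u$ sends $X(k_n)$ into $Y$ up to an error in the $\Sigma'$-part of
$J_Y(k_n)$. Since $\Sigma$ is large, that part is one and the same finite group
$A$ for infinitely many $n$. Theorem \ref{C}, applied in $J_Y/A$, then gives a
morphism $X\to Y$ that has the same effect as $\alpha$ on the Frobenius classes
of almost all points of $X(k_n)$. By Chebotarev's theorem, $\alpha$ differs on
$\Delta_X$ from a geometric isomorphism by an automorphism that preserves every
conjugacy class, and such an automorphism is inner. Nothing has to be repeated on
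coverings, and cusps need no separate treatment.

To prove Theorem \ref{C}, let $F$ be the Frobenius endomorphism of $B$. Adding to
$w$ a morphism of the form $(F^n-1)m$ does not change its values on $X(k_n)$, and
in this way the degree of $w$ can be lowered to $O(q^n)$. That is just too large
to compare with $\#\Omega$. By the box principle, however, suitable differences
$F^iw-F^jw$ can be lowered to degree $\varepsilon q^n$. The algebraic relations
that these differences satisfy on $\Omega$ therefore hold identically on $X$, and
enough differences of points of $C$ determine the points.

In \S1 we state the classical results that we use and prove what we need of the
local theory. In \S2 we recover the constant field and its Frobenius element.
Two rigidity lemmas occupy \S3. Theorems \ref{A} and \ref{B} are deduced from
Theorem \ref{C} in \S4. The proof of Theorem \ref{C}, in \S5, is independent of
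the other sections.

\begin{remark}
(i) No anabelian theorem is assumed below, but several ideas are borrowed.
Proposition \ref{local} is Tamagawa's point-counting argument ([Tamagawa], \S2).
Working along a $\Z_\ell$-extension of $k$ in which the $\Sigma'$-torsion stays
finite is an idea of [Sa\"{\i}di-Tamagawa3], and our \S2 adapts Proposition 2.5
of that paper and Proposition 3.3 of [Sa\"{\i}di-Tamagawa2]. Lemma \ref{inner}
is of a well-known type; see [Jarden-Ritter] and [Minamide-Sawada-Tsujimura].

(ii) Tate's theorem was applied to this circle of problems in
[Bogomolov-Korotiaev-Tschinkel], where it yields an isogeny between the
Jacobians. The difference map $C^{s+1}\to B^s$ in \S5 is the Faltings--Zhang map
of diophantine geometry (cf.\ [Zhang]), and triviality of the stabilizer of the
curve is also essential in [Zilber]. What we believe to be new is Theorem
\ref{C} and its use here.
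\end{remark}

\section{Classical results and the local theory}

Let $U$, $X$, $k$, $p$ and $\Sigma$ be as in \S0. We write $g$ for the genus of
$X$, and put $J=J_X$, $q=\#k$ and $\Sigma^\dagger=\Sigma\setminus\{p\}$. The
points of $(X\setminus U)(\kb)$ are the \emph{cusps}. Let $\varphi\in G_k$ be the
$q$-th power map and $k_n\subset\kb$ the fixed field of $\varphi^n$. For a
torsion abelian group $A$, let $A\{\Sigma\}$ be its $\Sigma$-primary part. Put
$T_\Sigma(J)=\prod_{r\in\Sigma}T_r(J)$, where
$T_r(J)=\varprojlim J(\kb)[r^i]$, also for $r=p$.

Let $K$ and $\tilde K$ be the function fields of $U$ and $\tilde U$, so that
$K\kb\subset\tilde K\subset K^{\sep}$ and $\Pi_U=\Gal(\tilde K/K)$. We write
$\pr_U\colon G_K\to\Pi_U$ for the projection, and identify $X(\kb)$ with the set
of places of $K\kb$. An open subgroup of $\Pi_U$ is the geometrically
pro-$\Sigma$ tame fundamental group of the covering that it defines. An open
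subgroup $H$ of $\Delta_U$ defines a covering $U_H$ of $U_{\kb}$, with smooth
compactification $X_H$. For $r\in\Sigma^\dagger$, the vector space
$H^{\ab}_{\Q_r}=H^{\ab}\otimes_{\hat\Z}\Q_r$ is dual to $H^1(U_H,\Q_r)$.

\begin{definition}
Let $x\in U(k_n)$. An element of $\Pi_U$ (resp.\ $G_K$) is an
\emph{$n$-Frobenius element at $x$} if it lies above $\varphi^n$ and fixes a
place of $\tilde K$ (resp.\ $K^{\sep}$) above $x$.
\end{definition}

The group $\Delta_U$ permutes the places of $\tilde K$ above $x$ simply
transitively. Hence the $n$-Frobenius elements at $x$ in $\Pi_U$ form a single
$\Delta_U$-conjugacy class. Different points may give the same class; this will
do no harm.

We use the basic theory of abelian varieties, of abelian coverings and of the
\'etale cohomology of curves ([Mumford], [Serre], [Milne]), and in particular the
following five facts.

\begin{fact}[Weil]\label{weil}
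(i) The characteristic polynomial $P_X$ of $\varphi$ on $T_r(J)$, $r\neq p$, has
integer coefficients and is independent of $r$, and $P_X(\varphi)$ annihilates
$J(\kb)$. Its $2g$ complex roots $\omega$ have absolute value $q^{1/2}$ and
product $q^g$. One has $\#J(k_n)=\prod(1-\omega^n)$ and
$\#X(k_n)=q^n+1-\sum\omega^n$.

(ii) A nontrivial $\kb$-automorphism of a proper smooth curve of genus at least
$2$ over $\kb$ acts nontrivially on $H^1(-,\Q_r)$ for $r\ne p$. (Otherwise the
Lefschetz formula would give it a negative number of fixed points.)
\end{fact}

\begin{fact}[Tate]\label{tate}
For abelian varieties $A_1$, $A_2$ over $k$ and every prime $r$, the map
\[
\Hom_k(A_1,A_2)\otimes\Z_r\longrightarrow\Hom_{G_k}(T_r(A_1),T_r(A_2))
\]
is surjective. For $r\ne p$ this is [Tate]. For $r=p$ it follows from Tate's
isomorphism $\Hom_k(A_1,A_2)\otimes\Z_p\simeq\Hom_k(A_1[p^\infty],A_2[p^\infty])$
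([Waterhouse-Milne]), since over a perfect field the \'etale part of a
$p$-divisible group is a direct factor. By the Chinese remainder theorem, for
every $N\geq 1$, each continuous $G_k$-homomorphism
$T_\Sigma(A_1)\to T_\Sigma(A_2)$ is thus congruent modulo $N$ to the map induced
by an element of $\Hom_k(A_1,A_2)$.
\end{fact}

\begin{fact}[Cusps]\label{cusps}
Let $t=0$ if $U=X$, and otherwise let $t+1$ be the number of cusps. There is an
exact sequence of $G_k$-modules
\[
0\longrightarrow I_U\longrightarrow\Delta_U^{\ab}\longrightarrow
T_\Sigma(J)\longrightarrow0,
\]
in which $I_U$ is free of rank $t$ over $\prod_{r\in\Sigma^\dagger}\Z_r$. If all
cusps are $k_n$-rational, then $\varphi^n$ acts on $I_U$ as $q^n$
(cf.\ [Tamagawa], Remark (1.3)). If $\Sigma^\dagger\ne\varnothing$, then every
cusp is ramified in $\tilde K$, by the usual presentation of the pro-$r$
fundamental group of a hyperbolic curve.
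\end{fact}

\begin{fact}[Kummer Theory]\label{kummer}
Let $N$ run over the positive integers with all prime factors in $\Sigma$. For
$P\in J(k_n)$ choose compatible points $P_N\in J(\kb)$ with $NP_N=P$. Sending $P$
to the class of $(P_N-\varphi^nP_N)_N$ defines a surjective homomorphism
\[
\kappa_n\colon J(k_n)\longrightarrow T_\Sigma(J)/(\varphi^n-1)
\]
with kernel $J(k_n)\{\Sigma'\}$, functorial in the abelian variety $J$. Let
$\gamma_0\in\Pi_U$ be a $1$-Frobenius element at $x_0\in U(k)$, and let
$j\colon X\to J$ be the map $x\mapsto[x-x_0]$. If $\gamma\in\Pi_U$ is an
$n$-Frobenius element at $x$, then $\gamma\gamma_0^{-n}\in\Delta_U$ has image
$\kappa_n(j(x))$ in $T_\Sigma(J)/(\varphi^n-1)$.

(For the last assertion, recall that the quotient $J(\kb)[N]$ of $\Delta_U$
belongs to the covering whose $\kb$-points are the pairs $(x,Q)$ with $NQ=j(x)$.
Here $\Delta_U$ acts by translating $Q$, and we may arrange that $\gamma_0$ acts
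as $\varphi$. So $\delta\gamma_0^n$ fixes $(x,Q)$ exactly when $\delta$ is the
translation by $Q-\varphi^nQ$.)
\end{fact}

\begin{fact}[Chebotarev]\label{cheb}
Let $N\subset G_K$ be an open normal subgroup and $\gamma\in G_{K\kb}$. There are
$m\ge1$ and $\eta>0$ such that, for every large multiple $n$ of $m$, at least
$\eta q^n$ points of $U(k_n)$ have an $n$-Frobenius element in $\gamma N$.

(Let $K'$ be the fixed field of $N$ and $k_m$ its field of constants, and choose
$\nu\in N$ above $\varphi^n$. Then $\gamma\nu$ defines a $k_n$-form of the curve
with function field $K'\kb$, so it fixes $q^n+O(q^{n/2})$ places of $K'\kb$. Each
of them extends to a place of $K^{\sep}$ fixed by an element of
$\gamma\nu G_{K'\kb}$, and at most $[K':K]$ of them lie above any one point.)
\end{fact}

Since $\varphi^n-1$ is injective on $T_\Sigma(J)$, Facts \ref{cusps} and
\ref{kummer} give
\begin{equation}\label{hn}
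\#\bigl(\Delta_U^{\ab}/(\varphi^n-1)\bigr)
=\#J(k_n)\{\Sigma\}\cdot\bigl(\#k_n^\times\{\Sigma\}\bigr)^t
\end{equation}
whenever all cusps are $k_n$-rational.

\begin{lemma}\label{delta}
The subgroup $\Delta_U$ is the inverse image of the torsion subgroup of
$\Pi_U^{\ab}$. In particular, every isomorphism $\Pi_U\isom\Pi_V$ maps $\Delta_U$
onto $\Delta_V$.
\end{lemma}

\begin{proof}
The image of $\Delta_U$ in $\Pi_U^{\ab}$ is finite by \eqref{hn}, and
$G_k\simeq\hat\Z$ is torsion-free.
\end{proof}

\begin{proposition}[Recovering the Frobenius Elements of Points]\label{local}
Let $U$ and $V$ be hyperbolic curves over $k$, and form $\Pi_U$, $\Pi_V$ with
respect to the same set $\Sigma$, where $\Sigma^\dagger\ne\varnothing$. Let
$\alpha\colon\Pi_U\isom\Pi_V$ induce the identity of $G_k$. Then $\alpha$ maps
every $n$-Frobenius element at a point of $U(k_n)$ to an $n$-Frobenius element at
some point of $V(k_n)$.
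\end{proposition}

\begin{proof}
Fix $r\in\Sigma^\dagger$. Put $\epsilon_U=1$ if $U$ is proper and $\epsilon_U=0$
otherwise. The Euler characteristic $1+\epsilon_U-\dim H^{\ab}_{\Q_r}$ of $U_H$
is $(\Delta_U:H)$ times that of $U_{\kb}$, the covering being tame. Applied to one
proper open subgroup $H$ and to $\alpha(H)$, this shows that
$\epsilon_U=\epsilon_V$.

Let $\gamma\in\Pi_U$ lie above $\varphi^n$, and let $H$ run over the open
subgroups of $\Delta_U$ that are normal in $\Pi_U$. The subgroup
$H\overline{\langle\gamma\rangle}$ defines a $k_n$-form of $U_H$, whose rational
points are the closed points of $U_H$ fixed by $\gamma$. By the trace formula and
Poincar\'e duality, their number is
\[
q^n-q^n\tr\bigl(\gamma^{-1}\mid H^{\ab}_{\Q_r}\bigr)+\epsilon_U .
\]
This number does not change when $(H,\gamma)$ is replaced by
$(\alpha(H),\alpha(\gamma))$. As an inverse limit of nonempty finite sets is
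nonempty, $\gamma$ fixes a closed point of $\tilde U$ if and only if all these
numbers are positive. The assertion follows.
\end{proof}

\section{Large sets of primes and the Frobenius element}

Largeness will be used only through the following lemma.

\begin{lemma}\label{large}
Assume that $g\ge1$ and that $\Sigma$ is $J$-large.

\noindent{\rm(i)} There is a prime $\ell$ such that, for every $m\ge1$, the
groups $J(k_{m\ell^a})\{\Sigma'\}$ and $k_{m\ell^a}^\times\{\Sigma'\}$ are
independent of $a$ for large $a$.

\noindent{\rm(ii)} The field $\kb$ is generated over its prime field by
$\kb^\times\{\Sigma\}$. In particular, $\Sigma^\dagger\ne\varnothing$.
\end{lemma}

\begin{proof}
(i) The kernel of $\rho_{\Sigma'}$ is a nonzero closed subgroup of
$G_k=\hat\Z=\prod_\ell\Z_\ell$, so it contains $\ell^c\Z_\ell$ for some $\ell$
and $c$. For $r\ne p$, the determinant of $T_r(J)$ is the $g$-th power of the
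cyclotomic character. After increasing $c$, we may therefore assume that
$\ell^c\Z_\ell$ acts trivially on $\kb^\times\{\Sigma'\}$ as well as on
$J(\kb)\{\Sigma'\}$. For $a\geq c$ we have
$m\ell^c\in m\ell^a\hat\Z+\ell^c\Z_\ell$, so an element of either group that is
rational over $k_{m\ell^a}$ is rational over $k_{m\ell^c}$.

(ii) Fix $m$ and let $n=m\ell^a$ with $a$ large. By (i), $k_n^\times\{\Sigma\}$
has more than $q^{n/2}$ elements, so it lies in no proper subfield of $k_n$. The
field generated by $\kb^\times\{\Sigma\}$ thus contains every $k_m$.
\end{proof}

For the rest of this section, $U$ and $V$ are hyperbolic curves over finite
fields $k_U$ and $k_V$, with smooth compactifications $X$ and $Y$. Subscripts
indicate the curve to which an invariant belongs.

\begin{proposition}[Recovering the Constant Field]\label{frob}
Assume that $X$ and $Y$ have genus at least $2$, that all cusps are rational over
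the respective constant fields, that $\Sigma_U$ is $J_X$-large and that
$\Sigma_V$ is $J_Y$-large. Let $\alpha\colon\Pi_U\isom\Pi_V$ be an isomorphism.
Then:

\noindent{\rm(i)} $p_U=p_V$, $\Sigma_U^\dagger=\Sigma_V^\dagger$, and the induced
isomorphism $G_{k_U}\isom G_{k_V}$ sends $\varphi_U$ to $\varphi_V$.

\noindent{\rm(ii)} $q_U=q_V$ and $P_X=P_Y$. In particular, $X$ and $Y$ have the
same genus.

\noindent{\rm(iii)} $\alpha$ induces an isomorphism
$\alpha_T\colon T_{\Sigma_U}(J_X)\isom T_{\Sigma_V}(J_Y)$ that commutes with
Frobenius.
\end{proposition}

\begin{proof}
(i) By Lemma \ref{delta}, $\alpha$ induces an isomorphism
$G_{k_U}\isom G_{k_V}$, say $\varphi_U\mapsto\varphi_V^\lambda$ with
$\lambda\in\hat\Z^\times$. It matches the subgroups of index $n$, so the number
$h_n$ in \eqref{hn} is the same for $U$ and $V$. For either curve, Fact
\ref{weil}(i) and Lemma \ref{large}(i) give
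\[
\limsup_{n\to\infty}h_n^{1/n}=q^{g+t}.
\]
Hence $Q=q^{g+t}$ is the same for both curves, and so is $p$. So is
$\Sigma^\dagger$, which is the set of primes $r\ne p$ such that
$\Delta^{\ab}_{\Q_r}\ne0$.

For $r\in\Sigma^\dagger$, the determinant of $\varphi$ on $\Delta^{\ab}_{\Q_r}$
is $Q$ for either curve. Thus $Q=Q^\lambda$ in $\Z_r^\times$ for all
$r\in\Sigma^\dagger$. This says that $\varphi_V^{(g_V+t_V)(\lambda-1)}$ acts
trivially on $\kb_V^\times\{\Sigma_V\}$. By Lemma \ref{large}(ii) it is the
identity, and $\lambda=1$.

(ii) By (i), the characteristic polynomials $P_X(T)(T-q_U)^{t_U}$ and
$P_Y(T)(T-q_V)^{t_V}$ of Frobenius on $\Delta^{\ab}_{\Q_r}$ are equal. Compare
their roots of least absolute value.

(iii) For either curve, $\varphi-q$ is injective on $T_\Sigma(J)$ by Fact
\ref{weil}(i). So $I_U$ and $I_V$ are the kernels of $\varphi-q$ on
$\Delta_U^{\ab}$ and $\Delta_V^{\ab}$, and $\alpha$ maps one onto the other.
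\end{proof}

\section{Rigidity of geometric fundamental groups}

In this section we keep the notation of \S1, and assume that $g\ge2$ and that
$\Sigma$ is $J$-large. All the curves $X_H$ then have genus at least $2$.

\begin{lemma}\label{inner}
An automorphism $\beta$ of the profinite group $\Delta_U$ that maps every element
to a conjugate of itself is inner.
\end{lemma}

\begin{proof}
Fix $r\in\Sigma^\dagger$. Let $H\subset\Delta_U$ be an open normal subgroup and
$G=\Delta_U/H$. Then $\beta(H)=H$, so $\beta$ acts on $G$ and on
$H^{\ab}_{\Q_r}$. Every vector of this space is a scalar multiple of the image of
an element of $H$. By hypothesis, the space is therefore the union of the finitely
many subspaces $\ker(\beta-\delta)$, $\delta\in G$. As $\Q_r$ is infinite, one of
them is the whole space: $\beta$ acts as a single $\delta\in G$.

For $\gamma\in G$, the element $\beta(\gamma)$ now acts on $H^{\ab}_{\Q_r}$ as
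$\delta\gamma\delta^{-1}$ does. The action of $G$ is faithful by Fact
\ref{weil}(ii), so $\beta(\gamma)=\delta\gamma\delta^{-1}$. Thus, for each $H$,
the elements of $\Delta_U$ that induce $\beta$ on $\Delta_U/H$ by conjugation form
a nonempty closed set. These sets shrink with $H$, and by compactness they have a
common element.
\end{proof}

\begin{lemma}\label{rigid}
An automorphism $\sigma$ of the field $\tilde K$ that commutes with every element
of some open subgroup $H_0$ of $\Delta_U$ is the identity.
\end{lemma}

\begin{proof}
Let $H\subset H_0$ be open. Then $\sigma$ preserves $\tilde K^H$ and $\kb$, so it
induces an automorphism of the scheme $X_H$. Let $N$ be a power of a prime in
$\Sigma^\dagger$. Since $\sigma$ commutes with $H$, it acts trivially on
$H^1(X_H,\Z/N)\subset\Hom(H,\Z/N)$. Hence it acts trivially on $H^2(X_H,\Z/N)$,
which is generated by cup products. Since it preserves degrees of divisors, it
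also acts trivially on
\[
H^2(X_H,\Z/N)\otimes\mu_N(\kb)=H^2(X_H,\mu_N)=\Pic(X_H)/N=\Z/N .
\]
So $\sigma$ fixes $\mu_N(\kb)$ pointwise for all such $N$, and is $\kb$-linear by
Lemma \ref{large}(ii). By Fact \ref{weil}(ii), it is the identity on $X_H$. The
fields $\tilde K^H$ exhaust $\tilde K$.
\end{proof}

\section{From isomorphisms of fundamental groups to isomorphisms of curves}

We write $L\subset\tilde L\subset L^{\sep}$ for the fields attached to $V$ in the
way that $K\subset\tilde K\subset K^{\sep}$ are attached to $U$.

\begin{theorem}\label{geom}
Let $U$, $V$ and $\alpha$ be as in Proposition \ref{frob}, and assume that
$U(k_U)\ne\varnothing$. Then there is a field isomorphism
$\theta\colon\tilde K\isom\tilde L$ such that
$\alpha(\delta)=\theta\delta\theta^{-1}$ for all $\delta\in\Delta_U$.
\end{theorem}

We prove this first, and then deduce Theorems \ref{A} and \ref{B}. By Proposition
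\ref{frob} we may identify $\kb_U$ and $\kb_V$ with one field $\kb$. Then
$k_U=k_V=k$, and $\alpha$ induces the identity of $G_k$. The sets $\Sigma_U$ and
$\Sigma_V$ differ at most by $p$. If, say, $p$ lies in $\Sigma_U$ only, then
$\Delta_U\simeq\Delta_V$ has order prime to $p$ and $T_p(J_X)=0$. Deleting $p$
from $\Sigma_U$ then affects neither $\Pi_U$ nor largeness. So we may assume that
$\Sigma_U=\Sigma_V=\Sigma$.

Write $x\sim_ny$ if $x\in U(k_n)$, $y\in V(k_n)$, and $\alpha$ maps the
$n$-Frobenius elements at $x$ to those at $y$. By Proposition \ref{local}, every
$x\in U(k_n)$ satisfies $x\sim_ny$ for some $y$. Let $\ell$ be a prime as in Lemma
\ref{large}(i), applied to $J_Y$.

\begin{lemma}[Recovering a Morphism]\label{morphism}
For every $m\ge1$ there is a constant $c_m$ with the following property. If
$n=m\ell^a$ with $a$ large, then there is a nonconstant $k$-morphism
$f\colon X\to Y$ such that $x\sim_nf(x)$ for all but at most $c_m$ points
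$x\in U(k_n)$.
\end{lemma}

\begin{proof}
Choose a $1$-Frobenius element $\gamma_0$ at a point $x_0\in U(k)$. Then
$\alpha(\gamma_0)$ is a $1$-Frobenius element at a point $y_0\in V(k)$. Let
$j_X\colon X\to J_X$ and $j_Y\colon Y\to J_Y$ be the embeddings with these base
points.

\step1 \emph{The curve $C$.} For large $a$, the group $A=J_Y(k_n)\{\Sigma'\}$ does
not depend on $a$. Regard it as a finite \'etale subgroup scheme of $J_Y$ over
$k$, and put
\[
\pi\colon J_Y\to B=J_Y/A,\qquad \iota=\pi\circ j_Y,\qquad C=\iota(Y).
\]
A translation of $J_Y$ that preserves $j_Y(Y)$ induces an automorphism of
$Y_{\kb}$ acting trivially on $H^1$, so it is zero by Fact \ref{weil}(ii). This
has two consequences.

First, $j_Y(Y)\cap(j_Y(Y)+z)$ is finite for every nonzero $z\in A$. So the
unramified morphism $\iota$ is injective outside a finite set, and
$\iota\colon Y\to C$ is the normalization of $C$.

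Second, suppose that $C+\pi(b)=C$ with $b\in J_Y(\kb)$. The irreducible curve
$j_Y(Y)+b$ lies in $\pi^{-1}(C)=\bigcup_{z\in A}(j_Y(Y)+z)$, so it equals
$j_Y(Y)+z$ for some $z\in A$. Hence $b=z$ and $\pi(b)=0$.

Theorem \ref{C} therefore applies to $(X,B,C)$. Let $E'$ be the union of the set
$E$ that it provides and the set of singular points of $C$. This finite set does
not depend on $a$.

\step2 \emph{The morphism $w$.} By Fact \ref{tate}, there is
$u\in\Hom_k(J_X,J_Y)$ that is congruent to $\alpha_T$ modulo $\#J_Y(k_n)$. This
integer annihilates $T_\Sigma(J_Y)/(\varphi^n-1)$, so
\begin{equation}\label{u}
\kappa_n\circ u=\alpha_T\circ\kappa_n\quad\text{on }J_X(k_n).
\end{equation}
Put $w=\pi\circ u\circ j_X\colon X\to B$.

Suppose that $x\sim_ny$, and let $\gamma$ be an $n$-Frobenius element at $x$. Fact
\ref{kummer}, applied to $\gamma\gamma_0^{-n}$ and to its image under $\alpha$,
gives $\alpha_T\kappa_n(j_X(x))=\kappa_n(j_Y(y))$. By \eqref{u}, the point
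$u(j_X(x))-j_Y(y)$ lies in $\ker\kappa_n=A$. Thus
\begin{equation}\label{w}
x\sim_ny\ \Longrightarrow\ w(x)=\iota(y).
\end{equation}
In particular, $w$ maps $U(k_n)$ into $C$.

If $x,x'\in X(k_n)$ and $w(x)=w(x')$, then $u([x-x'])\in A$. Since $\alpha_T$ is
an isomorphism, \eqref{u} shows that $[x-x']\in J_X(k_n)\{\Sigma'\}$. This group
has order $\#A$, because $P_X=P_Y$. So each fiber of $w$ on $X(k_n)$ has at most
$\#A$ elements.

\step3 \emph{The morphism $f$.} Put $c_m=\#A\cdot\#E'$. By Step 2, all but at most
$c_m$ points $x\in U(k_n)$ satisfy $w(x)\in C\setminus E'$. For large $a$ there
are at least $q^n/2$ such points, by Fact \ref{weil}(i). Theorem \ref{C} gives a
nonconstant $k$-morphism $X\to C$ that agrees with $w$ at all of them. It factors
through the normalization, as $\iota\circ f$ with $f\colon X\to Y$. Let $x$ be one
of these points and let $x\sim_ny$. Then $\iota(f(x))=w(x)=\iota(y)$ by \eqref{w}.
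This is a smooth point of $C$, so $f(x)=y$.
\end{proof}

\begin{lemma}[Passing to the Limit]\label{limit}
There is a field isomorphism $\theta\colon K^{\sep}\isom L^{\sep}$ with
$\theta(K)=L$ such that, for every $\gamma\in G_{K\kb}$, the elements
$\alpha(\pr_U(\gamma))$ and $\pr_V(\theta\gamma\theta^{-1})$ are conjugate in
$\Delta_V$.
\end{lemma}

\begin{proof}
For each $i\ge1$, Lemma \ref{morphism} with $m=i!$ gives a multiple $n_i$ of $i!$
and a nonconstant $k$-morphism $f_i\colon X\to Y$ such that $x\sim_{n_i}f_i(x)$
for all but at most $q^{n_i}/i$ points $x\in U(k_{n_i})$.

Since $X$ and $Y$ have the same genus, which is at least $2$, the Hurwitz formula
shows that $f_i$ is purely inseparable. If $d_i$ is its degree, then
$f_i^*(L)=K^{d_i}$ and $f_i^*(L\kb)=(K\kb)^{d_i}$. The rule
$f_i^*(\theta_i(z))=z^{d_i}$ therefore defines a field isomorphism
$\theta_i\colon K\kb\isom L\kb$. It maps $K$ onto $L$ and carries each place $x$
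to the place $f_i(x)$. Extend it to an isomorphism $K^{\sep}\isom L^{\sep}$.
Conjugation by $\theta_i$ then sends $n_i$-Frobenius elements at $x$ to
$n_i$-Frobenius elements at $f_i(x)$, whenever $f_i(x)$ lies in $V$.

There are only finitely many field isomorphisms $K\isom L$, because $k$ is finite
and the genus is at least $2$. Moreover, $G_K$ is compact and metrizable. Letting
$i$ run through a subsequence, we may thus write $\theta_i=\theta\tau_i$, where
$\theta$ is fixed, $\tau_i\in G_K$ and $\tau_i\to1$. Define
$\psi_1,\psi_2\colon G_K\to\Pi_V$ by
\[
\psi_1(\gamma)=\alpha(\pr_U(\gamma)),\qquad
\psi_2(\gamma)=\pr_V(\theta\gamma\theta^{-1}).
\]

Let $\gamma\in G_{K\kb}$, let $N'\subset\Pi_V$ be an open normal subgroup, and put
$N=\psi_1^{-1}(N')\cap\psi_2^{-1}(N')$. Take $i$ large. Then $\tau_i\in N$, and by
Fact \ref{cheb} some point $x$ with $x\sim_{n_i}f_i(x)$ has an $n_i$-Frobenius
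element $\gamma'\in\gamma N$. Both $\psi_1(\gamma')$ and
$\psi_2(\tau_i\gamma'\tau_i^{-1})$ are $n_i$-Frobenius elements at $f_i(x)$, so
they are conjugate under $\Delta_V$. Hence $\psi_1(\gamma)$ and $\psi_2(\gamma)$
are conjugate under $\Delta_V$ modulo $N'$. As $N'$ is arbitrary and $\Delta_V$ is
compact, they are conjugate in $\Delta_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Let $\theta$, $\psi_1$ and $\psi_2$ be as above. The kernels of $\psi_1$ and
$\psi_2$ lie in $G_{K\kb}$, so they are equal by Lemma \ref{limit}. Their fixed
fields are $\tilde K$ and $\theta^{-1}(\tilde L)$. Hence $\theta$ restricts to an
isomorphism $\tilde K\isom\tilde L$. By Lemma \ref{limit} again, the automorphism
$\delta\mapsto\theta^{-1}\alpha(\delta)\theta$ of $\Delta_U$ preserves every
conjugacy class. By Lemma \ref{inner} it is conjugation by some
$\delta_0\in\Delta_U$, and $\theta\delta_0$ has the required property.
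\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Theorem \ref{A} is the case $U=U'=X$, $V=V'=Y$ of Theorem \ref{B}, so we prove the
latter. By Lemma \ref{delta}, the constant field extensions of $U'$ and $V'$ of a
given degree correspond under $\alpha$. Such an extension preserves largeness,
since a nonzero closed subgroup of $\hat\Z$ is infinite. We may therefore assume
that all cusps of $U'$ and $V'$ are rational and that $U'$ has a rational point.
The fields $\tilde K$ and $\tilde L$ are the same for $U'$, $V'$ as for $U$, $V$.
So Theorem \ref{geom} gives $\theta\colon\tilde K\isom\tilde L$ with
$\alpha(\delta)=\theta\delta\theta^{-1}$ for all $\delta\in\Delta_{U'}$.

For $\gamma\in\Pi_U$, the automorphism
$\theta^{-1}\alpha(\gamma)^{-1}\theta\gamma$ of $\tilde K$ commutes with every
element of the open subgroup $\Delta_{U'}\cap\gamma^{-1}\Delta_{U'}\gamma$ of
$\Delta_{U'}$. By Lemma \ref{rigid}, applied to $U'$, it is the identity. Thus
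\[
\alpha(\gamma)=\theta\gamma\theta^{-1}\qquad\text{for all }\gamma\in\Pi_U .
\]
If $\theta'$ has the same property, then $\theta^{-1}\theta'$ commutes with
$\Pi_U$, so $\theta'=\theta$ by the same lemma.

Taking invariants, we get $\theta(K)=L$, and hence an isomorphism of schemes
between the smooth compactifications of $U$ and $V$. It maps $U$ onto $V$, because
these are exactly the loci where $\tilde K/K$ and $\tilde L/L$ are unramified
(Fact \ref{cusps}). Finally, $\tilde U$ and $\tilde V$ are the normalizations of
$U$ in $\tilde K$ and of $V$ in $\tilde L$. So $\theta$ defines a diagram as in
\S0 that induces $\alpha$, and this diagram is unique because $\theta$ is.
\end{proof}

\section{On curves in abelian varieties over finite fields}

It remains to prove Theorem \ref{C}, whose notation we now use. We write $F$ for
the $q$-th power Frobenius endomorphism of any $k$-variety. It commutes with all
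$k$-morphisms, and the fixed points of $F^n$ are the $k_n$-rational points.

\begin{proof}[Proof of Theorem \ref{C}]
The choices made in Step 0 depend only on $X$, $B$ and $C$.

\step0 \emph{Definition of $E$.} By hypothesis, the subtraction morphism
$C\times C\to B$ is quasi-finite over $B\setminus\{0\}$. Its fibers there have
bounded cardinality, so there is an integer $s\ge1$ such that
\begin{equation}\label{s}
\#\bigl(C(\kb)\cap(C(\kb)+b)\bigr)\le s
\qquad\text{for all nonzero }b\in B(\kb).
\end{equation}
Let $W\subset B^s$ be the image of the morphism
\[
C^{s+1}\longrightarrow B^s,\qquad
(c_0,\dots,c_s)\longmapsto(c_1-c_0,\dots,c_s-c_0).
\]
It is closed, as $C$ is proper. Choose a symmetric ample line bundle $\mathcal L$
on $B$. Replacing it by a power, we may assume that $W$ is the common zero locus
of a family of global sections of $\mathcal L^{\boxtimes s}$.

Let $M$ be the group of $k$-morphisms $X\to B$. It is finitely generated, since
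the natural map $M\to\Hom_k(J_X,B)$ has the finite kernel $B(k)$. By the theorem
of the cube, $\|v\|^2=\deg v^*\mathcal L$ is a nonnegative quadratic form on $M$.
So $\|\cdot\|$ extends to a seminorm on $M_\R=M\otimes\R$. Since
$F\circ v=v\circ F$ and $F\colon X\to X$ has degree $q$, we have
\begin{equation}\label{norm}
\|Fv\|=q^{1/2}\|v\|\qquad\text{for all }v\in M_\R .
\end{equation}
Choose a bounded fundamental domain $D\subset M_\R$ for the image of $M$, and
partition it into finitely many cells of diameter at most $1/(3\sqrt s)$. Let $R$
be the number of cells. We define $E$ to be the finite set of points of $C(\kb)$
of degree at most $sR$ over $k$.

Now let $n$, $w$ and $\Omega$ be as in the theorem.

\step1 \emph{Claim: There are integers $0\le i_0<\dots<i_s\le sR$ and morphisms
$v_0=0,v_1,\dots,v_s\in M$ such that}
\begin{equation}\label{v}
\|v_\nu\|^2\le\frac{4q^n}{9s},\qquad
v_\nu(x)=F^{i_\nu}w(x)-F^{i_0}w(x)\quad\text{for all }x\in X(k_n).
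\end{equation}

The endomorphism $F^n-1$ of $B$ is an isogeny, so it acts bijectively on $M_\R$.
For $0\le i\le sR$ we may therefore write, in $M_\R$,
\[
F^iw=(F^n-1)(m_i+\xi_i)\qquad\text{with }m_i\in M,\ \xi_i\in D .
\]
There are $sR+1$ indices and $R$ cells, so some cell contains $\xi_i$ for $s+1$
indices $i_0<\dots<i_s$. Put
\[
v_\nu=F^{i_\nu}w-F^{i_0}w-(F^n-1)(m_{i_\nu}-m_{i_0})\in M .
\]
The last term vanishes on $X(k_n)$, because the $m_i$ map $X(k_n)$ into $B(k_n)$.
In $M_\R$ we have $v_\nu=(F^n-1)(\xi_{i_\nu}-\xi_{i_0})$, so \eqref{norm} gives
$\|v_\nu\|\le(q^{n/2}+1)/(3\sqrt s)\le2q^{n/2}/(3\sqrt s)$.

\step2 \emph{Claim: The morphism $v=(v_1,\dots,v_s)\colon X\to B^s$ has image in
$W$.}

Since $F(C)\subset C$, formula \eqref{v} shows that $v(\Omega)\subset W$. On the
other hand,
\[
\deg v^*\mathcal L^{\boxtimes s}=\sum_{\nu=1}^s\|v_\nu\|^2
\le\tfrac49\,q^n<\#\Omega .
\]
A section of $\mathcal L^{\boxtimes s}$ that vanishes on $W$ thus pulls back to a
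section with more zeros than its degree, that is, to zero. The claim follows from
the choice of $\mathcal L$.

\step3 Consider the closed subset
\[
Z=\{(x,c)\in X\times C\mid c+v_\nu(x)\in C\text{ for }\nu=1,\dots,s\},
\]
which is defined over $k$. Let $X^\circ\subset X$ be the open set on which
$v_0,\dots,v_s$ take pairwise distinct values.

\emph{Claim: Above each $x\in X^\circ(\kb)$ there is exactly one point of
$Z(\kb)$. The set $\Omega$ lies in $X^\circ(\kb)$, and the point above
$x\in\Omega$ is $(x,F^{i_0}w(x))$.}

There is at least one point above $x$ by Step 2. If $(x,c)$ and $(x,c')$ are two
of them, then the $s+1$ distinct points $c+v_\nu(x)$ lie in $C\cap(C+c-c')$, so
$c=c'$ by \eqref{s}. If $x\in\Omega$, then $w(x)$ has degree greater than $sR$, so
the points $F^{i_\nu}w(x)$ of $C$ are pairwise distinct. The remaining assertions
now follow from \eqref{v}.

\step4 \emph{Construction of the morphism.} As $\Omega$ is nonempty, so is
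$X^\circ$. Let $Z_0$ be an irreducible component of $Z$ that dominates $X$, with
its reduced structure. By Step 3, $Z_0$ is a proper curve and the finite extension
$k(Z_0)/k(X)$ is purely inseparable. For all large $e$, the $q^e$-th power map is
therefore a $k$-embedding $k(Z_0)\to k(X)$. It defines a $k$-morphism $X\to Z_0$
of the form
\[
x\longmapsto(F^ex,\,h(x)),\qquad\text{where }h\colon X\to C .
\]
Choose $e$ so that, in addition, $n$ divides $e+i_0$. The set $\Omega$ is stable
under $F$. Hence, for $x\in\Omega$, Step 3 gives
\[
h(x)=F^{i_0}w(F^ex)=F^{e+i_0}w(x)=w(x).
\]
Finally, $h$ is nonconstant, since the value of a constant $k$-morphism would lie
in $C(k)\subset E$.
\end{proof}

\section*{References}
{\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[Bogomolov-Korotiaev-Tschinkel] Bogomolov, F., Korotiaev, M., and Tschinkel, Y.,
A Torelli theorem for curves over finite fields, Pure Appl. Math. Q. 6 (2010),
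245--294.

[Booher-Voloch] Booher, J., and Voloch, J.~F., Recovering algebraic curves from
L-functions of Hilbert class fields, arXiv:2003.10597.

[Castle-Dan-Cohen-Hasson] Castle, B., Dan-Cohen, I., and Hasson, A., A curve and
its abstract generalized Jacobian, arXiv:2605.09155.

[Jarden-Ritter] Jarden, M., and Ritter, J., Normal automorphisms of absolute
Galois groups of $\mathfrak p$-adic fields, Duke Math. J. 47 (1980), 47--56.

[Milne] Milne, J.~S., \'Etale cohomology, Princeton University Press, 1980.

[Minamide-Sawada-Tsujimura] Minamide, A., Sawada, K., and Tsujimura, S., Families
preserving isomorphisms via techniques in anabelian geometry: with an application
to a generalized Neukirch-Uchida theorem, arXiv:2608.01417.

[Mochizuki] Mochizuki, S., Absolute anabelian cuspidalizations of proper
hyperbolic curves, J. Math. Kyoto Univ. 47 (2007), 451--539.

[Mumford] Mumford, D., Abelian varieties, Oxford University Press, 1970.

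[Sa\"{\i}di-Tamagawa1] Sa\"{\i}di, M., and Tamagawa, A., A prime-to-$p$ version of
Grothendieck's anabelian conjecture for hyperbolic curves over finite fields of
characteristic $p>0$, Publ. RIMS, Kyoto Univ. 45 (2009), 135--186.

[Sa\"{\i}di-Tamagawa2] Sa\"{\i}di, M., and Tamagawa, A., A refined version of
Grothendieck's birational anabelian conjecture for curves over finite fields,
arXiv:1512.01201.

[Sa\"{\i}di-Tamagawa3] Sa\"{\i}di, M., and Tamagawa, A., A refined version of
Grothendieck's anabelian conjecture for hyperbolic curves over finite fields,
arXiv:1708.08773.

[Serre] Serre, J.-P., Algebraic groups and class fields, Graduate Texts in
Mathematics 117, Springer, 1988.

[Tamagawa] Tamagawa, A., The Grothendieck conjecture for affine curves,
Compositio Math. 109 (1997), 135--194.

[Tate] Tate, J., Endomorphisms of abelian varieties over finite fields,
Invent. Math. 2 (1966), 134--144.

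[Waterhouse-Milne] Waterhouse, W.~C., and Milne, J.~S., Abelian varieties over
finite fields, Proc. Sympos. Pure Math. 20, Amer. Math. Soc., 1971, 53--64.

[Yamaguchi] Yamaguchi, N., Metabelian geometry of hyperbolic curves I,
arXiv:2612.06709.

[Zhang] Zhang, S., Equidistribution of small points on abelian varieties,
Ann. of Math. 147 (1998), 159--165.

[Zilber] Zilber, B., A curve and its abstract Jacobian, Int. Math. Res. Not.
(2014), no.~5, 1425--1439.
\par}

\end{document}
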